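# Improved and Optimal Universal Inequalities for the Buckling Problem of Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the buckling problem of order $l$ on bounded domains in $\mathbb R^n$. We lower the constant in the universal inequality of Jost, Li-Jost, Wang and Xia below its best published value, for all $l\ge2$ when $n\ge3$ and for $n=l=2$. We also prove universal inequalities with optimal constants, for all $l$ when $n\ge5$ and for $l\le n+1$ when $n=3,4$. For all $n$ and $l$, we bound the $k$th eigenvalue by any lower one with the optimal order in $k$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain and let $l\ge2$ be an integer. The buckling problem of order $l$ is
$$(-\Delta)^lu=-\Lambda\Delta u\ \text{ in }\Omega,\qquad u=\frac{\partial u}{\partial\nu}=\dots=\frac{\partial^{l-1}u}{\partial\nu^{l-1}}=0\ \text{ on }\partial\Omega.\tag{1.1}$$
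We understand it weakly in $H^l_0(\Omega)$, so no regularity of $\partial\Omega$ is needed. Its eigenvalues, counted with multiplicity, are $0<\Lambda_1\le\Lambda_2\le\cdots$. An inequality between them is called universal if it does not involve $\Omega$.

For the fixed membrane, such inequalities go back to Payne, Pólya and Weinberger [PPW]. Yang [Y] found one with the optimal constant,
$$\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le\frac4n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i.$$
Harrell and Stubbe [HS1] derived it from sum rules, and Harrell and Hermi [HH] expressed it as a monotonicity property of Riesz means.

For (1.1) with $l=2$, the ratio $\Lambda_2/\Lambda_1$ was estimated in [PPW] and [HY]. Cheng and Yang obtained
$$\sum_{i=1}^k(\Lambda_{k+1}-\Lambda_i)^2\le C\sum_{i=1}^k(\Lambda_{k+1}-\Lambda_i)\Lambda_i\tag{1.2}$$
with $C=4(n+2)/n^2$ in [CY1] and with $C=4(n+\frac43)/n^2$ in [CY2]. They conjectured that $C=4/n$ is admissible, and noted that this would bound $\Lambda_k$ with the correct order in $k$.

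For arbitrary $l$, Jost, Li-Jost, Wang and Xia [JLWX1] obtained
$$\sum_{i=1}^k(\Lambda_{k+1}-\Lambda_i)^2\le\frac{2\sqrt K}{n}\Big\{\sum_{i=1}^k(\Lambda_{k+1}-\Lambda_i)^2\Lambda_i^{\frac{l-2}{l-1}}\Big\}^{\frac12}\Big\{\sum_{i=1}^k(\Lambda_{k+1}-\Lambda_i)\Lambda_i^{\frac1{l-1}}\Big\}^{\frac12}\tag{1.3}$$
with $K=(l-1)(n+2l-2)$. Cheng, Qi, Wang and Xia [CQWX] reduced this to
$$K=(l-1)\big(n+2l-\tfrac83\big),\tag{1.4}$$
which appears to be the best published value. Our first result lowers it further.

**Theorem 1.1.** *Suppose that $n\ge3$ and $l\ge2$, or that $n=l=2$. Then (1.3) holds for every $k\ge1$ with*
$$K=\frac{n+2}{n+6}(l-1)(n+2l)=(l-1)\Big(n+2l-4-\frac{8(l-3)}{n+6}\Big).\tag{1.5}$$

**Remark.** The value (1.5) is always smaller than (1.4), and the coefficient of $l^2$ drops from $2$ to $2(n+2)/(n+6)$. For $l\ge3$ it is at most $(l-1)(n+2l-4)$, the corresponding constant in [JLWX2] for the Dirichlet problem of $(-\Delta)^{l-1}$.

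**Corollary 1.1.** *Under the same assumptions, (1.2) holds with*
$$C=\frac{4(n+2)(l-1)(n+2l)}{n^2(n+6)}.$$
*For $n=3$, $l=2$, it also holds with $C=8/5$.*

For the classical problem, $10/3$ is thus replaced by $3$ in the plane, and $52/27$ by $8/5$ in space.

We next give inequalities whose constants cannot be improved. Put
$$m=l-1,\qquad \mu_i=\Lambda_i^{1/m},$$
and let a dot denote $\mathrm d/\mathrm dt$.

**Theorem 1.2.** *Assume one of the following.*

(i) *$n\ge3$, $2\le l\le n+1$, and $f(t)=(1-t)^2/t$.*

(ii) *$n\ge5$, $l\ge2$ is arbitrary, and $f=\frac\omega t-\dot\omega-v+\frac2t\int_t^1v$, where*
$$\omega(t)=\frac{(1-t)^{10}}t,\qquad v(t)=\frac{t^{m-1}}2\int_t^1\Big(\ddot\omega(\tau)-\frac{\dot\omega(\tau)}\tau\Big)\tau^{1-m}\,\mathrm d\tau.$$

*Then $f$ is positive and decreasing on $(0,1)$, and*
$$z\longmapsto z^{-n/2}\sum_{\mu_i<z}f(\mu_i/z)\quad\text{is nondecreasing on }(0,\infty).\tag{1.6}$$
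*In particular, $\frac n2\sum_{i=1}^kf(t_i)\le\sum_{i=1}^kt_i|\dot f(t_i)|$ for $t_i=\mu_i/\mu_{k+1}$. In case (i) this reads*
$$\sum_{i=1}^k\frac{(\mu_{k+1}-\mu_i)^2}{\mu_i}\le\frac4{n-2}\sum_{i=1}^k(\mu_{k+1}-\mu_i),\qquad k\ge1.\tag{1.7}$$
*On no domain can the number $n/2$ in (1.6) be increased, or the constant $4/(n-2)$ in (1.7) be decreased.*

**Corollary 1.2.** *If $n\ge3$ and $2\le l\le n+1$, then*
$$\Lambda_{k+1}\le\Big(\frac{n+2}{n-2}\Big)^{l-1}\Big(\frac kj\Big)^{2(l-1)/n}\Lambda_j,\qquad 1\le j\le k.$$

The exponent is that of Weyl's law. With a less explicit constant, such a bound holds without restriction.

**Theorem 1.3.** *For all $n\ge2$ and $l\ge2$ there is a constant $C(n,l)$ such that $\Lambda_k\le C(n,l)(k/j)^{2(l-1)/n}\Lambda_j$ for $1\le j\le k$.*

**Remark.** We do not prove the Cheng–Yang conjecture itself. For $l=2$, inequality (1.7) is a weighted, weaker form of it. For $n=2$, $l\ge3$, our proof gives (1.3) only with $K=\frac94(l^2-1)$, which exceeds (1.4). We obtain no optimal constant for $n=2$, or for $n=3,4$ with $l>n+1$.

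**Remark.** The trial functions of [CY1], [CY2], [JLWX1] and [CQWX] are built from a function $\phi\in H^l_0(\Omega)$ with $\Delta\phi=\operatorname{div}(x_\alpha\nabla u_i)$, where $u_i$ is an eigenfunction. Such a function need not exist. Testing the equation against $x_\alpha$ gives $\int u_i=0$, which fails for the first eigenfunction of a disk when $l=2$. We therefore use neither this construction nor the inequalities derived from it.

## 2. Proofs of the Results

We use the functions $x_\alpha u_i$, as in [PPW] and [HY], and symmetrize sum rules in the manner of [HS1]. Multiplication by $x_\alpha$ is not symmetric for the Dirichlet inner product, so we carry its antisymmetric part along as an extra variable.

Functions are real and extended by zero. Write
$$\mathcal E_j(\phi,\psi)=\int\langle\nabla^j\phi,\nabla^j\psi\rangle,\qquad \mathcal E_j(\phi)=\mathcal E_j(\phi,\phi)=\int|\xi|^{2j}|\hat\phi|^2,\qquad(\phi,\psi)_D=\mathcal E_1(\phi,\psi).$$
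Choose eigenfunctions $u_i$ forming an orthonormal basis of $H^1_0(\Omega)$ for $(\cdot,\cdot)_D$. For $\phi\in H^l_0(\Omega)$ we have
$$\mathcal E_l(u_i,\phi)=\Lambda_i(u_i,\phi)_D,\qquad \mathcal E_l(\phi)=\sum_j\Lambda_j(\phi,u_j)_D^2.$$
Set
$$a_{\alpha ij}=(x_\alpha u_i,u_j)_D,\qquad d_{\alpha ij}=(\partial_\alpha u_i,u_j)_D,\qquad e_{\alpha ij}=\int u_j\,\partial_\alpha u_i.$$
Integration by parts gives
$$d_{\alpha ji}=-d_{\alpha ij},\qquad e_{\alpha ji}=-e_{\alpha ij},\qquad a_{\alpha ji}=a_{\alpha ij}+2e_{\alpha ij}.\tag{2.1}$$
If $l=2$, then $\Lambda_ja_{\alpha ij}=\int x_\alpha\Delta u_i\Delta u_j-2d_{\alpha ij}$, and hence
$$\Lambda_ja_{\alpha ij}-\Lambda_ia_{\alpha ji}=-4d_{\alpha ij}\qquad(l=2).\tag{2.2}$$

**Lemma 2.1.** *Fix $i$ and put $N_i=\int u_i^2$. Then $N_i\ge1/\mu_i$. Moreover, with the indices $\alpha ij$ omitted and sums taken over $1\le\alpha\le n$ and $j\ge1$,*
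$$\sum(\Lambda_j-\Lambda_i)a^2\le l(n+2m)\mu_i^{m-1}-n\Lambda_iN_i,$$
$$\sum ad=-\frac{n+2}2,\quad\sum ae=-\frac n2N_i,\quad\sum d^2\le\mu_i,\quad\sum de=1,\quad\sum e^2\le N_i.$$
*All these series converge absolutely.*

*Proof.* Write $u=u_i$. The probability measure $|\xi|^2|\hat u|^2\mathrm d\xi$ gives $|\xi|^{2m}$ the mean $\mu_i^m$. Jensen's inequality yields
$$N_i\ge1/\mu_i,\qquad \mathcal E_2(u)\le\mu_i,\qquad \mathcal E_{l-1}(u)\le\mu_i^{m-1}.$$

Integrating $|\xi|^{2j}\Delta|\hat u|^2$ by parts, first for test functions and then by density, gives
$$\sum_\alpha\mathcal E_j(x_\alpha u)=\mathcal E_j(u,|x|^2u)+j(n+2j-2)\mathcal E_{j-1}(u),\qquad1\le j\le l.$$
Subtract $\Lambda_i$ times the case $j=1$ from the case $j=l$. The terms containing $|x|^2u$ cancel, and the first estimate follows.

Define $y_\alpha\in H^1_0(\Omega)$ by $(y_\alpha,\phi)_D=\int\phi\,\partial_\alpha u$ for $\phi\in H^1_0(\Omega)$. Then $a,d,e$ are the coefficients of $x_\alpha u$, $\partial_\alpha u$, $y_\alpha$ in the basis $(u_j)$. By Parseval's identity,
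$$\sum ad=\int\Big(\tfrac12x\cdot\nabla|\nabla u|^2+u\Delta u\Big)=-\frac{n+2}2,\qquad\sum ae=\int u\,x\cdot\nabla u=-\frac n2N_i,$$
and likewise $\sum d^2=\mathcal E_2(u)$ and $\sum de=\mathcal E_1(u)=1$. Finally, the Cauchy–Schwarz inequality in Fourier space gives $\mathcal E_1(y_\alpha)\le\int\xi_\alpha^2|\xi|^{-2}|\hat u|^2$. Hence $\sum e^2\le N_i$. ∎

Let $h,s,w,p,q,r$ be continuous functions of $\sigma>0$ that vanish for $\sigma\ge1$. We call them weights, and all formulas for them below refer to $0<\sigma\le1$. Throughout, $t=\sigma^{1/m}$ and a prime denotes $\mathrm d/\mathrm d\sigma$. For real numbers $y,d,e$ put
$$Y(\sigma)=y+2\sigma e,\qquad G(\sigma)=hY^2+(sd+we)Y,\qquad P(\sigma)=pd^2+q\,de+re^2,$$
$$Q(\Lambda,M)=P(\Lambda)+P(M)-\frac{G(M)-G(\Lambda)}{M-\Lambda}.$$

**Lemma 2.2.** *Suppose that, for all $y,d,e$,*

(a) *$h\ge0$, $P\ge0$ and $r\le n\sigma h+\frac n2w$;*

(b) *$Q(\Lambda,M)\ge0$ for $0<\Lambda<M\le1$.*

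*If $l=2$, condition (b) is required only for $y=-4d$. Then $\sum_iF(\Lambda_i)\ge0$, where*
$$F=m(n+2l)t^{m-1}h+tp+q-\frac{n+2}2s+\frac1t\Big(r-\frac n2w\Big).$$

*Proof.* For $\Lambda<1<M$, the number $Q(\Lambda,M)=P(\Lambda)+G(\Lambda)/(M-\Lambda)$ is a convex combination of $P(\Lambda)$ and $Q(\Lambda,1)$. So $Q\ge0$ for all $0<\Lambda<M$.

With the weights evaluated at $\Lambda_i$ and with $(a,d,e)=(a_{\alpha ij},d_{\alpha ij},e_{\alpha ij})$, set
$$\Phi_{\alpha ij}=h\,(\Lambda_j-\Lambda_i)a^2+(sd+we)a+pd^2+q\,de+re^2.$$
Take $y=\Lambda_ja_{\alpha ij}-\Lambda_ia_{\alpha ji}$. By (2.2), $y=-4d$ if $l=2$. By (2.1),
$$Y(\Lambda_i)=(\Lambda_j-\Lambda_i)a_{\alpha ij},\qquad Y(\Lambda_j)=(\Lambda_j-\Lambda_i)a_{\alpha ji}.$$
If $\Lambda_i<\Lambda_j$, it follows that $\Phi_{\alpha ij}+\Phi_{\alpha ji}=Q(\Lambda_i,\Lambda_j)\ge0$. If $\Lambda_i=\Lambda_j$, then
$$\Phi_{\alpha ij}+\Phi_{\alpha ji}=2P(\Lambda_i)-2e(sd+we)=\lim_{M\downarrow\Lambda_i}Q(\Lambda_i,M)\ge0.$$
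Only finitely many $i$ contribute, so $\sum_{\alpha,i,j}\Phi_{\alpha ij}$ converges absolutely and is nonnegative.

On the other hand, Lemma 2.1 gives
$$\sum_{\alpha,j}\Phi_{\alpha ij}\le l(n+2m)\mu_i^{m-1}h+\mu_ip+q-\frac{n+2}2s+\Big(r-\frac n2w-n\Lambda_ih\Big)N_i.$$
The last bracket is nonpositive by (a), so we may replace $N_i$ by $1/\mu_i$. Since $l(n+2m)-n=m(n+2l)$, the result is $F(\Lambda_i)$. ∎

A dilation of $\Omega$ multiplies all eigenvalues by the same factor, so the threshold $\sigma=1$ is no restriction. It remains to choose the weights.

*Proof of Theorem 1.1.* Normalize $\Lambda_{k+1}=1$ and put $\gamma=1-\sigma$.

*The case $n\ge3$.* Let $\beta\in(0,1]$ be the smaller root of
$$3\beta^2-2(n+1)\beta+3=0,\tag{2.3}$$
and put $c=\beta/(6n-4\beta)$. For $\delta>0$ take
$$h=\gamma^2,\quad s=2\delta\gamma^2,\quad w=\tfrac43\beta\gamma^3,\quad p=(1+c)\delta^2\gamma,\quad q=2\beta\delta\gamma^2,\quad r=\tfrac n2w.$$
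Since $\beta\le2n/3$, we have $q^2\le4pr$, so (a) holds.

Put $D=\delta d$ and $U=Y(1)$. Then $Y=U-2\gamma e$ and
$$G=\gamma^2(U^2+2UD)-\gamma^3\big(\tfrac43(3-\beta)U+4D\big)e+\big(4-\tfrac83\beta\big)\gamma^4e^2.$$
Set
$$S=\gamma(\Lambda)+\gamma(M),\qquad\tau=\gamma(\Lambda)\gamma(M)/S^2\in[0,\tfrac14],\qquad V=U+D,\qquad E=Se.$$
The divided differences of $\gamma^2,\gamma^3,\gamma^4$ with respect to $\gamma$ are $S$, $(1-\tau)S^2$, $(1-2\tau)S^3$. Therefore
$$\begin{aligned}\frac QS={}&V^2+cD^2-\tfrac43(3-\beta)(1-\tau)VE+\tfrac23\beta(1-4\tau)DE\\&+\Big[\big(4-\tfrac83\beta\big)(1-2\tau)+\tfrac23n\beta(1-3\tau)\Big]E^2.\end{aligned}$$
This is affine in $\tau$. By the choice of $c$ and by (2.3), its values at $\tau=0$ and $\tau=\frac14$ are, respectively,
$$\Big(V-\tfrac23(3-\beta)E\Big)^2+c\Big(D+\frac\beta{3c}E\Big)^2\qquad\text{and}\qquad\Big(V-\tfrac12(3-\beta)E\Big)^2+cD^2.$$
Thus (b) holds, and Lemma 2.2 applies with
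$$F=m(n+2l)t^{m-1}\gamma^2+(1+c)\delta^2t\gamma-(n+2-2\beta)\delta\gamma^2.$$
Optimizing in $\delta$ gives (1.3) with
$$K=\frac{n^2m(n+2l)}\kappa,\qquad\kappa=(n+2-2\beta)^2\Big(1-\frac\beta{6n-3\beta}\Big).$$
So far the argument also works for $n=2$, where $\beta=1$ and $K=\frac94(l^2-1)$.

To reach (1.5) we need
$$\kappa\ge\frac{n^2(n+6)}{n+2}=(n+2)^2-12+\frac{16}{n+2}.$$
For $n=3$, the left side of (2.3) is negative at $5/11$. Hence $\beta<5/11$ and $\kappa>(\frac{45}{11})^2\frac{178}{183}>\frac{81}5$. For $n\ge4$, the left side of (2.3) is nonpositive at $2/(n+2)$. Hence $\beta\le2/(n+2)$ and
$$\kappa\ge(n+2)^2-8-\frac{2(n+2)}{6n-1}>(n+2)^2-9,$$
which suffices.

*The case $n=l=2$.* Put $\rho=2\gamma(1-4\sigma)^2$ and take
$$h=0,\quad s=8\gamma^3,\quad w=r=\gamma^2(1+8\sigma^2),\quad p=48\gamma^2+\frac\rho\sigma,\quad q=8\gamma^2(1-4\sigma).\tag{2.4}$$
Condition (a) holds because
$$4pr-q^2\ge\frac{4\rho r}\sigma-q^2=\frac{8\gamma^3(1-4\sigma)^4}\sigma.$$
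We have $w'=-\rho$ and $(\sigma s)'=q$. Thus, for $y=-4d$,
$$G'=96\gamma^2d^2+(2q+4\rho)de+2(\sigma w)'e^2.$$

Write $\Lambda=b-\eta$ and $M=b+\eta$. The mean of a cubic $\varphi$ over $[\Lambda,M]$ is $\varphi(b)+\eta^2\varphi''(b)/6$, and the coefficient of $e^2$ in $Q$ is $2b$ times the mean of $\rho$. Using
$$p=\frac2\sigma+30-48\sigma+16\sigma^2,\qquad(q-\rho)''=48,\qquad\rho''=96(1-2\sigma),$$
we find
$$Q=\frac{2\rho(b)}b(d-be)^2+4\eta^2\Big(\frac{d^2}{b\Lambda M}+8de+8b(1-2b)e^2\Big).$$
Put $E=be$. Since $\Lambda M\le b^2$,
$$\frac b4Q\ge(1-b)(4b-1)^2(d-E)^2+\eta^2\big(b^{-2}d^2+8dE+8(1-2b)E^2\big).$$
The quadratic form on the right has a positive coefficient of $d^2$, and its determinant is
$$\eta^2(1-b)(4b-1)^2\big(b^{-2}+16(1-b)\big)-8\eta^4b^{-2}(2b^2+2b-1).$$
Now $2(2b^2+2b-1)=(4b-1)^2-3(2b-1)^2$. So the determinant is at least
$$4\eta^2b^{-2}(4b-1)^2\big(4b^2(1-b)^2-\eta^2\big).$$
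This is nonnegative because $\eta\le\min(b,1-b)\le2b(1-b)$. Hence (b) holds.

For $l=2$ and any $n\ge2$, Lemma 2.2 therefore applies to the weights (2.4), with
$$F=6\gamma(3\sigma-\gamma)-\frac{n-2}2\gamma^2\Big(8+\frac1\sigma\Big).\tag{2.5}$$
For $n=2$ this gives (1.2) with $C=3$, which is (1.3) with $K=3$. ∎

*Proof of Corollary 1.1.* Let $A_i,B_i,C_i\ge0$, with $A_i$ nonincreasing and $B_i,C_i$ nondecreasing. As in [JLWX1, Lemma 2.2],
$$\sum A_i^2\sum A_iB_iC_i-\sum A_i^2B_i\sum A_iC_i=\sum_{i<j}A_iA_j(B_j-B_i)(A_iC_j-A_jC_i)\ge0.$$
Take $A_i=\Lambda_{k+1}-\Lambda_i$, $B_i=\mu_i^{m-1}$ and $C_i=\mu_i$. Then (1.3) gives (1.2) with $C=4K/n^2$.

For $n=3$, $l=2$, formula (2.5) reads $F=\gamma\varphi$ with $\varphi=28\sigma-\frac{19}2-\frac1{2\sigma}$. This function is concave and increasing, and $\varphi(5/13)=-2/65$. Hence $\varphi\le\varphi'(5/13)(\sigma-5/13)$. It follows that $\sum_{i\le k}(1-\Lambda_i)(13\Lambda_i-5)\ge0$ when $\Lambda_{k+1}=1$, which is (1.2) with $C=8/5$. ∎

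*Proof of Theorem 1.2.* Both cases come from one construction. Let $g,\omega$ be smooth functions of $t\in(0,1]$, with $g>0$ on $(0,1)$, $\omega\ge0$, and $g(1)=\omega(1)=\dot\omega(1)=0$. Define
$$v=t^{m-1}\int_t^1g\,\tau^{1-m}\mathrm d\tau,\quad h=\frac v{2mt^{m-1}},\quad w=\omega+2\int_t^1v\,\mathrm d\tau,\quad s=\int_t^1\Big(2g+\frac{\dot\omega}\tau\Big)\mathrm d\tau,$$
and put $f=s+w/t-v$. Since $t\dot v=(m-1)v-tg$,
$$-t\dot f=tg+(m+1)v+w/t.\tag{2.6}$$
So $f(1)=\dot f(1)=0$, and $f$ is positive and decreasing on $(0,1)$.

Put $J=t'=1/(mt^{m-1})$ and $\varepsilon=e-d/t$. Then
$$h'=-\tfrac12gJ^2,\qquad s'=-J(2g+\dot\omega/t),\qquad4h+w'=J\dot\omega.$$
Completing the square in $Y$, we obtain
$$\begin{aligned}\tfrac12G'&=-\tfrac14gJ^2Y^2-\tfrac12JY(2gd-\dot\omega\varepsilon)+s\,de+we^2\\&\le gd^2-\dot\omega\,d\varepsilon+\frac{\dot\omega^2}{4g}\varepsilon^2+s\,de+we^2.\end{aligned}\tag{2.7}$$

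For a function $B\ge0$ to be chosen, define $p,q,r$ by
$$P=gd^2-\dot\omega\,d\varepsilon+B\varepsilon^2+s\,de+we^2.$$
Then $r=w+B$, so the last condition in (a) becomes
$$B\le n\sigma h+\frac{n-2}2w.\tag{2.8}$$
Evaluating $P$ at $(d,e)=(1,1/t)$ gives $tp+q+r/t=tg+s+w/t$. Together with (2.6), this yields
$$F=-t\dot f-\frac n2f.$$
The function $R(z)=\sum_{\mu_i<z}f(\mu_i/z)$ is $C^1$. Once (a) and (b) are verified, Lemma 2.2 and a dilation give $z\,\mathrm dR/\mathrm dz\ge\frac n2R$, which is (1.6). We verify (b) by the trapezoid inequality for convex functions, a device used for the membrane in [HS2].

*Case (i).* Take $\omega=0$. Put $\vartheta=t\,\mathrm d/\mathrm dt$ and $L(X)=X^2-(2m+1)X+2$. Let $w$ solve
$$L(\vartheta)w=2(1-t^2),\qquad w(1)=\dot w(1)=0,$$
and set $g=\vartheta(\vartheta-m)w/(2t^2)$. The construction above returns this $w$, with $v=-\dot w/2$. By (2.6),
$$-t^2\dot f=\tfrac12L(\vartheta)w=1-t^2,$$
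so $f=(1-t)^2/t$.

We claim that $g$ is positive, decreasing and convex as a function of $\sigma\in(0,1)$. The equation for $w$ gives
$$\vartheta^2w(1)=0,\qquad\vartheta^3w(1)=-4,\qquad\vartheta^4w(1)=-8m-12.$$
Hence $g(1)=0$, and $\psi=t^3\dot g=\frac12\vartheta(\vartheta-2)(\vartheta-m)w$ satisfies
$$L(\vartheta)\psi=0,\qquad\psi(1)=-2,\qquad\vartheta\psi(1)=-2(m+1).$$
Let $\beta_1<\beta_2$ be the roots of $L$. They enclose $m+1$, since $L(m+1)=2-m(m+1)\le0$. Thus $\psi=-2(A_1t^{\beta_1}+A_2t^{\beta_2})$ with
$$A_1,A_2\ge0,\qquad A_1+A_2=1,\qquad A_1\beta_1+A_2\beta_2=m+1.$$
Consequently
$$g'=-\frac2{mt}\big(A_1t^{\beta_1-m-1}+A_2t^{\beta_2-m-1}\big).$$
The bracket is positive, convex in $\log t$ and stationary at $t=1$, so it is nonincreasing on $(0,1]$. Therefore $g'$ is negative and increasing, which proves the claim.

Since $s'=-2gJ$ and $w'=-4h$, the functions $s$ and $w$ are also nonnegative, decreasing and convex in $\sigma$. Choose $B=ts/4$. Then
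$$P=gd^2+we^2+\frac{ts}4\Big(e+\frac dt\Big)^2\ge0.$$
In terms of $\rho=-h'\ge0$,
$$h=\int_\sigma^1\rho(\lambda)\,\mathrm d\lambda,\qquad w=4\int_\sigma^1(\lambda-\sigma)\rho(\lambda)\,\mathrm d\lambda,\qquad B=\int_\sigma^1m\sigma^{\frac1m}\lambda^{1-\frac1m}\rho(\lambda)\,\mathrm d\lambda.$$
Because $m\le n$ and $n\ge3$, the arithmetic–geometric mean inequality gives
$$m\sigma^{\frac1m}\lambda^{1-\frac1m}\le m\sigma+(m-1)(\lambda-\sigma)\le n\sigma+2(n-2)(\lambda-\sigma).$$
This proves (2.8), and hence (a).

For (b), put $T[\varphi]=\varphi(\Lambda)+\varphi(M)-\frac2{M-\Lambda}\int_\Lambda^M\varphi\,\mathrm d\sigma$. If $\varphi$ is nonnegative, decreasing and convex, then $0\le T[\varphi]\le\varphi(\Lambda)$. By (2.7),
$$Q\ge T[g]d^2+T[w]e^2+T[s]\,de+\frac{ts}4\Big(e-\frac dt\Big)^2\Big|_{\sigma=\Lambda}.$$
If $de\ge0$, every term is nonnegative. If $de<0$, the last term is at least $s(\Lambda)|de|\ge T[s]\,|de|$. So (b) holds. Since $-t\dot f=f+2(1-t)$, the choice $z=\mu_{k+1}$ gives (1.7).

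*Case (ii).* Take
$$\omega=\frac{(1-t)^{10}}t,\qquad g=\frac12\Big(\ddot\omega-\frac{\dot\omega}t\Big),\qquad B=\frac32\omega.$$
Then $s=-\dot\omega$, and $f$ is the function in the theorem. Condition (2.8) holds because $n\ge5$ and $w\ge\omega$.

Products of nonnegative, nonincreasing, convex functions are again of this kind. In particular $\omega^{2/3}$ is convex in $t$, which gives $\dot\omega^2\le3\omega\ddot\omega\le4gB$. Hence $G'\le2P$ by (2.7).

With $\zeta=1-t$, expanding $P$ gives
$$P=\frac1tP_1+\zeta^{10}P_2+\frac{5\zeta^9}{t^2}d^2+(w-\omega)e^2,\tag{2.9}$$
where
$$P_1=45\zeta^8d^2+20\zeta^9de+\frac{23}{10}\zeta^{10}e^2,\qquad P_2=\frac{2d^2}{t^3}-\frac{de}{t^2}+\frac{e^2}{5t}.$$
The second derivatives
$$\ddot P_1=9\zeta^6\big(280d^2+160\zeta\,de+23\zeta^2e^2\big),\qquad\ddot P_2=t^{-5}\big(24d^2-6t\,de+\tfrac25t^2e^2\big)$$
are nonnegative, because $160^2<4\cdot280\cdot23$ and $6^2<4\cdot24\cdot\frac25$. Moreover $P_1,\dot P_1$ vanish at $t=1$, and $P_2,\dot P_2$ vanish at infinity. So $P_1$ and $P_2$ are nonnegative, nonincreasing and convex on $(0,1]$.

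The first three terms of (2.9) therefore have these properties in $t$. They have them in $\sigma$ as well, since $t=\sigma^{1/m}$ is increasing and concave. The last term has them because $(w-\omega)'=-4h$ and $h$ is nonnegative and decreasing. Thus $P$ is nonnegative and convex in $\sigma$, and $Q\ge T[P]\ge0$. This proves (a) and (b).

*Optimality.* Jensen's inequality gives $\mathcal E_1(\phi)/\mathcal E_0(\phi)\le(\mathcal E_l(\phi)/\mathcal E_1(\phi))^{1/m}$. By the min–max principle, $\mu_i$ is at least the $i$th membrane eigenvalue, so $\mu_i\ge c_\Omega i^{2/n}$ by [LY]. As $t\to0$, we have $f=O(t^{-1})$ in case (i) and $f=O(t^{-2})$ in case (ii). In both cases $\int_0^1ft^{n/2-1}\mathrm dt<\infty$, and therefore $R(z)=O(z^{n/2})$. Hence $n/2$ cannot be increased.

Suppose that (1.7) held for all $k$ with a constant $0<C<4/(n-2)$. By convexity in $z$ on each interval $[\mu_k,\mu_{k+1}]$, we would have $R(z)\le C\sum_{\mu_i<z}(1-\mu_i/z)$ for all $z$. This gives $z\,\mathrm dR/\mathrm dz\ge(1+2/C)R$ with $1+2/C>n/2$, a contradiction. ∎

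*Proof of Corollary 1.2.* Put $t_0=\frac{n-2}{n+2}$, $z_0=\mu_j/t_0$ and $z=\mu_{k+1}$. We may assume that $z\ge z_0$. Let $\bar t$ be the mean of $\mu_1/z,\dots,\mu_k/z$. By the convexity of $f$ and (1.7),
$$kf(\bar t)\le R(z)\le\frac{4k}{n-2}(1-\bar t).$$
This forces $\bar t\ge t_0$, so $R(z)\le\frac{4k}{n-2}(1-t_0)=kf(t_0)$. Also $R(z_0)\ge jf(t_0)$. Now (1.6) gives $(z/z_0)^{n/2}\le k/j$. ∎

*Proof of Theorem 1.3.* We use a decomposition into cubes in the spirit of [M]. All constants below depend only on $n$ and $l$.

Let $I$ be an open unit cube and $I'$ the concentric cube of side $\frac12$. Fix $\chi\in C^\infty_c(I)$ with $\chi=1$ on $I'$. A nonzero polynomial cannot vanish on $I'$, so Rellich's theorem gives
$$\|u\|_{H^l(I)}\le C_1\big(\|\nabla^lu\|_{L^2(I)}+\|u\|_{L^2(I')}\big).\tag{2.10}$$
Choose $C_2$ with $\mathcal E_l(\chi u)^{1/2}\le C_2\|u\|_{H^l(I)}$, and put $A=(2C_1C_2)^2$.

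Call a cube of side $\delta$ *good* if it supports a nonzero $\phi\in H^l_0(\Omega)$ with $\mathcal E_l(\phi)\le A\delta^{-2m}\mathcal E_1(\phi)$. If $I$ is not good and $u\in H^l_0(\Omega)$, then Poincaré's inequality gives
$$\|u\|_{L^2(I')}\le\mathcal E_1(\chi u)^{1/2}\le\frac1{2C_1}\|u\|_{H^l(I)}.$$
Insert this into (2.10) and rescale. On every cube of side $\delta$ that is not good, we obtain
$$\int|\nabla u|^2\le4C_1^2\delta^{2m}\int|\nabla^lu|^2.$$

Take a grid of side $\delta$ with $64C_1^2\delta^{2m}\Lambda_j\le1$, and let $W$ be the union of its good cubes. Let $\Pi$ be the Fourier projection of $L^2(\mathbb R^n;\mathbb R^n)$ onto $\{|\xi|^{2m}\le16\Lambda_j\}$. For $i\le j$,
$$\|\nabla u_i\|_{L^2(\mathbb R^n\setminus W)}\le\tfrac14,\qquad\|(1-\Pi)\nabla u_i\|\le\tfrac14,$$
so $\|1_W\Pi\nabla u_i\|\ge\frac12$. Since the $\nabla u_i$ are orthonormal, the Hilbert–Schmidt norm satisfies
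$$\frac j4\le\|1_W\Pi\|_{HS}^2=C_3|W|\mu_j^{n/2}.$$

There are therefore at least $j(\delta^2\mu_j)^{-n/2}/(4C_3)$ good cubes. Choose $\delta^2\mu_j=\epsilon(j/k)^{2/n}$, with $\epsilon=\epsilon(n,l)$ so small that the condition on $\delta$ holds and this number is at least $k$. The good cubes supply $k$ trial functions with disjoint supports. Hence
$$\Lambda_k\le A\delta^{-2m}=A\epsilon^{-m}(k/j)^{2m/n}\Lambda_j.\qquad∎$$
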